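# A trace proof of the factorization theorems for $X_{p,w}$ and $R^p_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantos and Motakis proved that the Rosenthal spaces $X_{p,w}$ and the Bourgain–Rosenthal–Schechtman space $R^p_\omega$, $1<p<\infty$, have the factorization property and the primary factorization property. We give a short, self-contained proof. Compressing an operator along a random partition turns it, in one step and up to a small error, into its normalized trace times the identity. A single variance estimate handles both spaces and both properties. Even the unconditionality of the Haar system is not needed.

## 1. Introduction

Scalars are real, operators are bounded, $1<p<\infty$ and $1/p+1/q=1$. We write $\langle x,y\rangle=\int xy$, and $1_s$ is the indicator of a point $s$.

The *diagonal entries* of an operator $T$ with respect to a basis $(e_i)$ are the numbers $e_i^*(Te_i)$. Rescaling the basis does not change them. The identity *factors through $T$ with constant $C$* if $ATB=I$ for some operators $A,B$ with $\|A\|\|B\|\le C$.

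**The space $R=R_\omega^{p,0}$** [2]. Let $\Omega_n$ be the set of the $2^n$ dyadic subintervals of $[0,1)$ of length $2^{-n}$, with the uniform probability, and let $\Omega=\prod_{n\ge1}\Omega_n$. Let $F_n$ be the space of mean-zero functions on $\Omega_n$, regarded as functions on $\Omega$. Then $R$ is the closed span of the $F_n$ in $L_p(\Omega)$.

Its standard basis lists the Haar bases of $F_1,F_2,\dots$ in turn. Of the $2^n-1$ Haar functions in $F_n$, the $2^{n-1}$ supported on two points of $\Omega_n$ will be called the *finest*.

**The spaces $X_{p,w}$** [9]. Let $p>2$, and let $w_n>0$ be such that $\mu_n=w_n^{2p/(p-2)}$ satisfies $\mu_n\to0$ and $\sum\mu_n=\infty$. Then $X_{p,w}$ is the sequence space with norm $\max\{\|(a_n)\|_{\ell_p},\|(w_na_n)\|_{\ell_2}\}$, and its standard basis consists of the unit vectors. The space $X_{q,w}$ is its dual, with the dual basis.

Regard $\mu$ as a measure on $\mathbb N$. The substitution $a_n=\mu_n^{1/p}x(n)$ identifies $X_{p,w}$ isometrically with
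$$Y=L_p(\mu)\cap L_2(\mu),\qquad \|x\|=\max\{\|x\|_p,\|x\|_2\}.$$
The unit vectors become multiples of the $1_n$. In this space we put $F_n=\mathbb R1_n$. For $p=2$, read $\ell_2$ for $X_{p,w}$; this is $Y$ with $p=2$ and $\mu_n=1/n$.

Apart from the constants and its last sentence, the following is the main theorem of Konstantos and Motakis [4].

**Theorem A.** *Let $X$ be $R_\omega^{p,0}$ or $X_{p,w}$, where $1<p<\infty$. Let $T$ be an operator on $X$ and let $\varepsilon>0$.*

*(a) The identity factors through $T$ or through $I-T$, with constant $2+\varepsilon$.*

*(b) Suppose the diagonal entries of $T$ in the standard basis have modulus at least $\delta>0$. Then the identity factors through $T$, with constant $1/\delta+\varepsilon$ for $X_{p,w}$ and $2/\delta+\varepsilon$ for $R_\omega^{p,0}$. For $R_\omega^{p,0}$, the hypothesis is needed only at the finest Haar functions.*

We deduce it from a reduction to an explicit scalar.

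**Theorem B.** *Let $T$ be an operator on $X=R$ or $X=Y$. Choose $\lambda$ as follows.*

- *Case $R$: $\lambda$ is any cluster point of $(\tau_N)$, where $\tau_N=\tau_N(T)$ is the average of the $2^N-1$ diagonal entries belonging to $F_N$.*
- *Case $Y$: $\lambda$ is any number with $\mu\{s:|d_s-\lambda|<\eta\}=\infty$ for all $\eta>0$, where $d_s$ is the diagonal entry at $1_s$.*

*Then for every $\varepsilon>0$ there are an isometry $J:X\to X$ and a contraction $Q:X\to X$ such that*
$$QJ=I\qquad\text{and}\qquad\|QTJ-\lambda I\|<\varepsilon .$$

Such a $\lambda$ always exists by compactness, since the diagonal entries are bounded and $\mu(\mathbb N)=\infty$.

### Previous proofs

For $R$, the proof in [4] has two stages. The first diagonalizes $T$ by an inductive choice of random Haar blocks, following Lechner [7]. The second makes the diagonal nearly constant, by a pigeonhole argument and another probabilistic induction. The proof also uses Burkholder's inequality and the complementation theorem of [2]. For $X_{p,w}$, part (b) comes from the theory of strategically reproducible bases [8], and part (a) from the isomorphism $X_{p,w}\simeq R$.

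Konstantos and Speckhofer [6] extended the results on $R$ to independent sums in Haar system Hardy spaces with weakly null Rademacher sequence, building on Speckhofer [10]. They also proceed by successive reductions, with an additional one to a positive diagonal. Konstantos and Motakis [5] extended the factorization property to all limit spaces $R_\alpha^{p,0}$.

### What is new

The contribution is the proof. We replace both stages by one uniformly random map $\Omega_N\to\Omega_n$. The Haar functions need not be sent to Haar blocks, because the scalar that appears is a trace, and a trace can be computed in any basis. The same argument treats $X_{p,w}$, and none of the results listed above is used.

As far as I know, the description of $\lambda$ in Theorem B and the last sentence of Theorem A are also new. Constants independent of $p$ already occur in the finite-dimensional results of [10]. I do not claim the greater generality of [5, 6].

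Some ingredients are familiar, and we prove them in full.

- Lemma 1 is a bilinear form of Hutchinson's trace estimator [3]. Variance estimates are used for factorization in [7].
- Case $Y$ of Lemma 2 is Rosenthal's averaging construction [9, Lemma 7].
- Section 5 is the usual gliding hump argument; compare Andrew [1].
- The use of the finest level alone has a finite-dimensional precedent, via restricted invertibility, described in the introduction of [10].

## 2. The variance estimate

**Lemma 1.** *Let $(a_{st})$ be a real $M\times M$ matrix. Let $(u_s,v_s)$, $1\le s\le M$, be independent pairs of mean-zero random variables with values in $[-1,1]$ and $\mathbb E\,u_sv_s=c$. Then*
$$\mathbb E\Big(\sum_{s,t}a_{st}u_sv_t-c\sum_s a_{ss}\Big)^2\le 2\sum_{s,t}a_{st}^2 .$$

*Proof.* The expression in parentheses equals
$$\sum_s a_{ss}(u_sv_s-c)+\sum_{s<t}(a_{st}u_sv_t+a_{ts}u_tv_s).$$
Each summand involves one or two of the independent pairs, and integrates to zero with respect to each of them. Of two different summands, one involves a pair that the other does not. Hence the summands are orthogonal. Their second moments are at most $a_{ss}^2$ and $2(a_{st}^2+a_{ts}^2)$ respectively. ∎

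## 3. Copies of the spaces $F_n$

A *copy of $F_n$* is a linear map $j:F_n\to X$ of the following form.

- Case $R$: $jf=f\circ\phi\in F_N$, where $\phi:\Omega_N\to\Omega_n$ preserves measure. This copy *occupies* the set $\{N\}$.
- Case $Y$: $j1_n=\theta1_E$, where $E\subset\mathbb N$, $\mu(E)=\mu_n$, and $\theta$ takes the values $\pm1$. This copy *occupies* the set $E$, which may be infinite.

**Lemma 2.** *For each $n$ let $j_n$ be a copy of $F_n$, and suppose these copies occupy disjoint sets. Then they extend to a single isometry $J:X\to X$, and there is a contraction $Q:X\to X$ with $QJ=I$ and*
$$\langle Qx,g\rangle=\langle x,Jg\rangle\qquad(x\in X,\ g\in F_n,\ n\ge1).\tag{1}$$

*Proof. Case $R$.* Let $j_n$ come from $\phi_n:\Omega_{N_n}\to\Omega_n$. The $N_n$ are distinct, so the map $\Phi(\omega)=(\phi_n(\omega_{N_n}))_n$ preserves the measure of $\Omega$. Put $Jx=x\circ\Phi$, and let $P$ be the conditional expectation given $\Phi$.

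By independence, $P$ annihilates $F_N$ if $N$ is unoccupied. On $F_{N_n}$ it averages over the fibres of $\phi_n$, so $PF_{N_n}\subset JF_n$. Hence $PR\subset JR$, and $Q=J^{-1}P|_R$ is a contraction with $QJ=I$. Finally, $\langle Qx,g\rangle=\langle Px,Jg\rangle=\langle x,Jg\rangle$.

*Case $Y$.* Write $b_n=j_n1_n$, with support $E_n$, and put
$$Jx=\sum_n x(n)b_n,\qquad (Qx)(n)=\mu_n^{-1}\langle x,b_n\rangle .$$
For $r=2,p$ we have $\|Jx\|_r=\|x\|_r$, and Jensen's inequality gives $\mu_n|(Qx)(n)|^r\le\int_{E_n}|x|^r\,d\mu$. So $J$ is an isometry and $Q$ is a contraction. The two identities are immediate. ∎

## 4. A random copy sees only the trace

Fix $T$ and $\lambda$ as in Theorem B.

**Lemma 3.** *Fix $n$, and suppose finitely many copies have already been chosen. There is a sequence $(j^k)$ of copies of $F_n$, where $j^k$ occupies only previously unoccupied integers $\ge k$, such that*
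$$\langle Tj^kf,j^kg\rangle\longrightarrow\lambda\langle f,g\rangle\qquad(f,g\in F_n).\tag{2}$$

*Proof. Case $R$.* Let $N\ge n$ and $M=2^N$. For functions $x,y$ on $\Omega_N$ and points $s,t\in\Omega_N$, put
$$\beta(x,y)=\big\langle T\big(x-{\textstyle\int}x\big),y\big\rangle,\qquad a_{st}=\beta(1_s,1_t).$$
By Hölder's inequality,
$$|\beta(x,y)|\le2\|T\|\,\|x\|_p\|y\|_q=\frac{2\|T\|}{M}\,\|x\|_{\ell_p}\|y\|_{\ell_q}.\tag{3}$$
If $p\ge2$, then $\|x\|_{\ell_p}\le\|x\|_{\ell_2}$, so taking $y=1_t$ shows that each column of $(a_{st})$ has Euclidean norm at most $2\|T\|/M$. If $p\le2$, the same holds for each row. In both cases
$$\sum_{s,t}a_{st}^2\le4\|T\|^2/M.$$

Now compute the trace of $\beta$ in two orthonormal bases of $L_2(\Omega_N)$: the basis $(\sqrt M\,1_s)$, and the normalized Haar functions together with the constant $1$. This gives
$$M\sum_s a_{ss}=(M-1)\tau_N .$$

Let $\xi:\Omega_N\to\Omega_n$ be a random map with independent, uniformly distributed values. For Haar functions $f,g\in F_n$, with values in $\{0,\pm1\}$, apply Lemma 1 to $u_s=f(\xi(s))$ and $v_s=g(\xi(s))$:
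$$\mathbb E\Big(\beta(f\circ\xi,g\circ\xi)-\tfrac{M-1}{M}\,\tau_N\langle f,g\rangle\Big)^2\le\frac{8\|T\|^2}{M}.$$
Also, the measure of each fibre of $\xi$ has mean $2^{-n}$ and variance at most $1/M$. The number of pairs $(f,g)$ and of fibres does not depend on $N$. Summing all these squared deviations, we find for each $N$ an outcome $\xi_N$ such that all of them tend to $0$ as $N\to\infty$.

Since $2^n$ divides $M$, we can equalize the fibres by moving surplus points from the large ones to the small ones. This gives a measure-preserving map $\phi_N:\Omega_N\to\Omega_n$ that agrees with $\xi_N$ off a set of measure $o(1)$. The change moves $f\circ\xi_N$ by $o(1)$ in $L_p$ and $g\circ\xi_N$ by $o(1)$ in $L_q$. By (3),
$$\langle T(f\circ\phi_N),g\circ\phi_N\rangle=\beta(f\circ\phi_N,g\circ\phi_N)=\tau_N\langle f,g\rangle+o(1).$$
By bilinearity this holds for all $f,g\in F_n$. Let $N$ increase along a sequence of unoccupied integers with $\tau_N\to\lambda$.

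*Case $Y$.* Fix $k$. Let $G$ be the set of unoccupied $s\ge k$ with $|d_s-\lambda|<1/k$ and $\|1_s\|\le1/k$. The occupied set has finite measure and $\|1_s\|\to0$, so $\mu(G)=\infty$.

Run through $G$ in order, accepting a point whenever the accepted mass stays at most $\mu_n$. Let $E$ be the accepted set. Infinitely many $s$ are rejected, and each of them satisfies $\mu(E)+\mu_s>\mu_n$. Hence $\mu(E)=\mu_n$.

Put $a_{st}=\langle T1_s,1_t\rangle$ for $s,t\in E$. If $x$ has finite support in $E$, then $\|x\|\le\|x\|_{\ell_2}/k$, because $p\ge2$. Thus
$$\Big|\sum_s a_{st}x(s)\Big|=|\langle Tx,1_t\rangle|\le\|Tx\|_2\,\mu_t^{1/2}\le \frac{\|T\|\mu_t^{1/2}}{k}\,\|x\|_{\ell_2}.$$
From this and $a_{ss}=\mu_sd_s$ we get
$$\sum_{s,t}a_{st}^2\le\frac{\|T\|^2\mu_n}{k^2},\qquad\Big|\sum_s a_{ss}-\lambda\mu_n\Big|\le\frac{\mu_n}{k}.$$

Apply Lemma 1 with $u_s=v_s=\theta(s)$, where the $\theta(s)$ are independent random signs. The estimate passes to infinite $E$, since the finite truncations of $\theta1_E$ converge in $Y$ uniformly in $\theta$. So some $\theta$ satisfies
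$$\big|\langle T(\theta1_E),\theta1_E\rangle-\lambda\mu_n\big|\le\frac{\mu_n+\sqrt{2\mu_n}\,\|T\|}{k}.$$
Put $j^k1_n=\theta1_E$. Since $\langle1_n,1_n\rangle=\mu_n$, this gives (2). ∎

## 5. Proof of Theorem B

The copies in Lemma 3 also satisfy
$$\langle x,j^kf\rangle\to0\quad\text{and}\quad\langle Tj^kf,y\rangle\to0\qquad(f\in F_n,\ x\in X,\ y\in L_q).\tag{4}$$
Indeed, $(j^kf)_k$ is bounded in every $L_r$, $1<r<\infty$. It is eventually orthogonal to any fixed function of finitely many coordinates (Case $R$) or of finite support (Case $Y$). By density, it is weakly null in every such $L_r$. It is then weakly null in $X$, which is a closed subspace of $L_p$ or of $L_p\oplus L_2$. This proves (4).

Let $(e_i)$ be the standard basis normalized in $L_2$. It is orthonormal, so $e_i^*=\langle\,\cdot\,,e_i\rangle$. Choose $\varepsilon_{il}>0$ with $\sum_{i,l}\varepsilon_{il}\|e_i^*\|\|e_l\|<\varepsilon$.

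We successively choose copies $j_n$ of $F_n$, occupying disjoint sets, so that the vectors $b_i=j_ne_i$ (for $e_i\in F_n$) satisfy
$$\big|\langle Tb_i,b_l\rangle-\lambda\langle e_i,e_l\rangle\big|<\varepsilon_{il}\qquad\text{for all }i,l.\tag{5}$$
At step $n$ there are finitely many new inequalities. Take $j_n=j^k$ from Lemma 3, with $k$ large. Those with both $e_i,e_l\in F_n$ then hold by (2), and those involving an earlier basis vector hold by (4).

Lemma 2 now provides $J$ and $Q$. By (1) and (5), the operator $S=QTJ-\lambda I$ satisfies $|e_l^*(Se_i)|<\varepsilon_{il}$. Therefore
$$\|S\|\le\sum_{i,l}\varepsilon_{il}\|e_i^*\|\|e_l\|<\varepsilon .\qquad∎$$

## 6. Proof of Theorem A

It suffices to treat $R$ and $Y$. Indeed, $Y$ is reflexive, so every operator on $Y^*$ is the adjoint of an operator on $Y$ with the same diagonal, and factorizations pass to adjoints.

If $\|QTJ-\lambda I\|<\eta<|\lambda|$, then $QTJ$ has an inverse of norm at most $1/(|\lambda|-\eta)$, and
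$$I=\big((QTJ)^{-1}Q\big)\,T\,J .$$
So whenever the scalar in Theorem B is nonzero, the identity factors through $T$ with constant $1/|\lambda|+\varepsilon$.

**(a)** Since $QJ=I$, we have $\|Q(I-T)J-(1-\lambda)I\|=\|QTJ-\lambda I\|$. Thus the same argument applies to $I-T$ and $1-\lambda$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$.

**(b)** In Case $Y$, $\lambda$ lies in the closure of the set of diagonal entries, so $|\lambda|\ge\delta$ and we are done.

In Case $R$ we must prevent cancellation in the trace. Interchanging the two points of $\Omega_N$ that support a finest Haar function changes the sign of that function and fixes every other basis vector. Any family of these interchanges can be made simultaneously, by a measure-preserving bijection of $\Omega$. Hence any change of signs of the finest Haar functions defines an isometry $U$ of $R$.

For each $N$, let $c_N$ be the sum of the diagonal entries of $T$ at the non-finest Haar functions of $F_N$. Choose $U$ so that the diagonal entries of $TU$ at the finest Haar functions of $F_N$ all have the sign of $c_N$ (positive if $c_N=0$). Then
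$$|\tau_N(TU)|\ge\frac{2^{N-1}\delta}{2^N-1}>\frac\delta2\qquad\text{for all }N.$$
So the identity factors through $TU$, and hence through $T$, with constant $2/\delta+\varepsilon$. ∎

## 7. The other formulations in [4]

**Orthogonal reduction.** The strongest statement about $R$ in [4] is Theorem 6.7 there. It asserts that
$$\|J^{-1}P_{JR}\,TJ-\lambda_0I\|<\varepsilon$$
for some distribution-preserving embedding $J$ and some $\lambda_0$ in the convex hull of the diagonal entries. Here $P_{JR}$ is the orthogonal projection onto $JR$.

Our proof gives this as well. The map $Jx=x\circ\Phi$ preserves distributions, and by (1),
$$JQx=\sum_i\langle x,Je_i\rangle Je_i=P_{JR}\,x\qquad(x\in R).$$
Take for $\lambda_0$ an average $\tau_N$ sufficiently close to $\lambda$.

**Constants.** With $p^*=\max\{p,q\}$, the constants for $R$ in [4] are, up to $\varepsilon$,
$$4(p^*-1)^2(p^*/2)^{3/2}\ \text{ in (a)},\qquad 2(p^*-1)^4(p^*/2)^{3/2}/\delta\ \text{ in (b)}.$$
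Those of Theorem A are at least as good for every $p$. The constants $2$ and $1/\delta$ are optimal, as $T=I/2$ and $T=\delta I$ show.

**Adding the constant function.** Both properties pass to $R_\omega^p=\mathbb R1\oplus R$. For an operator $T$ on this space, define $T_0x=Tx-\int Tx$ on $R$. The diagonal entries of $T_0$ are among those of $T$, and $(I-T)_0=I-T_0$. So it suffices to factor the identity of $R^p_\omega$ through that of $R$.

Apply Lemma 2 to any copies with $N_n=n+1$, leaving $F_1=\mathbb Re_1$ unused. The map $c+x\mapsto ce_1+Jx$ from $R^p_\omega$ to $R$ has the left inverse $y\mapsto\langle y,e_1\rangle+Qy$.
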